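\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}

\newcommand{\limp}{\mathbin{\Rightarrow}}
\newcommand{\sat}{\Vdash}
\newcommand{\ent}{\vDash}
\newcommand{\der}{\vdash}
\newcommand{\qimp}{\mathbin{\sqsupset}}
\newcommand{\qconj}{\mathbin{\sqcap}}
\newcommand{\qneg}{\mathop{\boxminus}}
\newcommand{\qeqv}{\mathbin{\equiv}}
\newcommand{\qB}{\mathsf{qB}}
\newcommand{\qb}{\mathsf{qb}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ucS}{{\cup\mathcal{S}}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\amp}[1]{{|\top\rangle_{#1}}}
\newcommand{\prob}[1]{{(\textstyle\int\!#1)}}
\newcommand{\qif}[3]{{(#1\rhd #2;\,#3)}}
\newcommand{\bnfd}{\;\talloblong\;}
\newcommand{\QED}{\hfill QED}

\begin{document}

\title{A short proof of bounded weak completeness\\
for exogenous quantum propositional logic}
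\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the bounded weak completeness of EQPL (exogenous quantum propositional logic). It needs no Henkin completions: a valid formula is derived from an explicit finite set of theorems by means of the arithmetical oracle. The statement of Mateus and Sernadas requires a correction, since as printed it is false for two or more qubits. The proof covers two repairs at once, each for the whole language: the original semantics with one more axiom, and the original calculus with one semantic clause relaxed.
\end{abstract}

\section{Introduction}

The models of the logic EQPL of Mateus and Sernadas \cite{ms} are superpositions of classical valuations. Its formulae combine classical constraints, non entanglement assertions, and inequalities involving amplitudes and probabilities. The main theorem of \cite{ms} concerns a finite set $F$ of qubits and a Hilbert calculus with an oracle for arithmetic. It states that the calculus derives exactly those formulae over $F$ that hold whenever $F$ is not entangled with the other qubits.

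The proof in \cite{ms} extends the method of Fagin, Halpern and Megiddo \cite{fhm}. A consistent formula is put in disjunctive normal form twice, cleared of three kinds of constructs, and enlarged by three Henkin completions, until it becomes a system of inequations. Consistency has to be preserved at every stage. Later proofs for related logics \cite{ll,plqo} also start from a consistent disjunct of a normal form. The closest later work is the recursive axiomatization over real closed fields by Chadha, Mateus, Sernadas and Sernadas \cite{cmss}, whose proof, as we recall it, goes through similar stages. See also \cite{bal} for the transfer of completeness to exogenous probabilistic logics, and \cite{tok} for a direct completeness proof for a different quantum logic, whose calculus has a translation into arithmetic built in.

Herein, we give a proof in which the formula is left as it is and consistency plays no role. We treat everything that is not arithmetic as an unknown, and write down finitely many theorems that force the unknowns to come from a model. The oracle does the rest. Replacing foreign terms by unknowns under finitely many side conditions is a familiar device in decision procedures \cite{ack,no}, and reading probabilities as unknowns comes from \cite{fhm}. From \cite{ms} we take the definitions, and the way of reading a structure off the amplitudes, but no results.

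The theorem cannot be proved exactly as printed. When $F$ has at least two elements, the calculus fails to derive the valid assertion that a qubit is unentangled if all the qubits of $F$ are in the basis state $\ket{0\dots0}$. So either the calculus or the semantics has to change. We prove completeness under each option, with no restriction on $F$ or on the formula. With neither changed, we prove it for the formulae that only mention subsystems assumed to be unentangled. Our comments refer to the arXiv version of \cite{ms}, dated March 2005; we have not examined the journal version.

Section 2 recalls quantum structures and isolates the clause that causes the trouble. Section 3 recalls the language. Section 4 contains the calculus, the main theorem and the counterexample. The proof occupies Section 5, and Section 6 comments on it.

\section{Key ideas}

Fix a denumerable set $\qB$ of qubit symbols. For $S\subseteq\qB$, let $\Hil_{[S]}$ be the Hilbert space of square summable maps from the set $2^S$ of classical valuations over $S$ to $\mathbb C$. Over disjoint sets of qubits, tensor products are given by $(\phi'\otimes\phi'')(v'\oplus v'')=\phi'(v')\,\phi''(v'')$, where $v'\oplus v''$ is the common extension of $v'$ and $v''$. For $A\subseteq G$, the valuation over $G$ that makes true exactly the symbols in $A$ is written $v^G_A$.

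We say that $\phi\in\Hil_{[S]}$ \emph{splits along} $G\subseteq S$ if $\phi=\phi'\otimes\phi''$ for some $\phi'\in\Hil_{[G]}$ and $\phi''\in\Hil_{[S\setminus G]}$. If $\phi$ is a unit vector, the factors can be rescaled to unit vectors. A vector is \emph{non factorizable} if it splits only along $\emptyset$ and $S$. For nonempty $S$, an example is the Greenberger-Horne-Zeilinger state $g_S$, with value $1/\sqrt2$ at the two constant valuations $\mathbf 0,\mathbf 1$ and value $0$ elsewhere. Indeed, $g_S=\phi'\otimes\phi''$ gives $\phi'(\mathbf 0)\neq0$ and $\phi''(\mathbf 1)\neq0$, so $\mathbf 0\oplus\mathbf 1$ has to be constant.

Following \cite{ms}, a \emph{quantum structure} $\bfw=(V,\cS,\psi,\nu)$ consists of:
\begin{itemize}
\item A nonempty set $V\subseteq2^\qB$ of admissible valuations.
\item A finite partition $\cS$ of $\qB$. We call its elements \emph{blocks}, and write $\ucS$ for the set of all unions of blocks.
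\item A unit vector $\psi_{[R]}\in\Hil_{[R]}$ for each $R\in\ucS$, such that:
\begin{enumerate}
\item $\psi_{[\emptyset]}=1$;
\item for nonempty $R$, $\psi_{[R]}$ is the tensor product of the $\psi_{[S]}$ over the blocks $S\subseteq R$;
\item $\psi_{[S]}$ is non factorizable for each block $S$;
\item $\psi_{[\qB]}(v)=0$ for $v\notin V$.
\end{enumerate}
\item A vector $\nu_G\in\Hil_{[G]}$ for each finite $G\subset\qB$, equal to $\psi_{[G]}$ when $G\in\ucS$. We write $\nu_{GA}$ for $\nu_G(v^G_A)$.
\end{itemize}
The structure is \emph{$F$-factorizable} if $F\in\ucS$. Clause 3 has the following consequence.

\medskip\noindent
{\bf Splitting lemma}: \emph{In a quantum structure, if $H\in\ucS$ is finite and $\nu_H$ splits along $G\subseteq H$, then $G\in\ucS$.}

\medskip
Let $\nu_H=\phi'\otimes\phi''$ be the splitting and let $S\subseteq H$ be a block, so that $\nu_S\otimes\nu_{H\setminus S}=\phi'\otimes\phi''$. In this equality, fix the qubits of $H\setminus S$ at a valuation where $\nu_{H\setminus S}$ is not zero. This shows that $\nu_S$ splits along $S\cap G$. By clause 3, $S\cap G$ is $\emptyset$ or $S$. Hence $G$ is a union of blocks. \QED

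\medskip
The lemma applies to splittings with any factors. The calculus of \cite{ms} only speaks of the particular factors $\nu_G$ and $\nu_{H\setminus G}$, and these are arbitrary vectors when $G\notin\ucS$. To capture what the calculus does express, define a \emph{weak structure} like a quantum structure, with clause 3 replaced by:
\begin{itemize}
\item[$3'$.] $\psi_{[S]}$ is non factorizable for each infinite block $S$; and if $H\in\ucS$ is finite, $G\subseteq H$ and $\nu_H=\nu_G\otimes\nu_{H\setminus G}$, then $G\in\ucS$.
\end{itemize}
By the splitting lemma, every quantum structure is a weak structure. Partitions into subsystems that may factor further are not new: they are used in \cite{ll} and, as we recall, already in \cite{cmss}.

\section{Language and semantics}

Classical formulae $\alpha$, real terms $t$, complex terms $u$ and quantum formulae $\gamma$ are generated as follows. Here $x$ and $z$ are real and complex variables, $r$ is a computable real constant, $G\subset\qB$ is finite and $A\subseteq G$.
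$$\begin{array}{lll}
\alpha&:=&\qb\bnfd(\neg\alpha)\bnfd(\alpha\limp\alpha)\\[1mm]
t&:=&x\bnfd r\bnfd\prob\alpha\bnfd(t+t)\bnfd(t\,t)\bnfd\mathrm{Re}(u)\bnfd\mathrm{Im}(u)\bnfd\arg(u)\bnfd|u|\\[1mm]
u&:=&z\bnfd\amp{GA}\bnfd(t+it)\bnfd te^{it}\bnfd\overline u\bnfd(u+u)\bnfd(u\,u)\bnfd\qif{\alpha}{u}{u}\\[1mm]
\gamma&:=&\alpha\bnfd(t\leq t)\bnfd[G]\bnfd(\qneg\gamma)\bnfd(\gamma\qimp\gamma)
\end{array}$$
We call $\prob\alpha$ a \emph{probability term}, $\amp{GA}$ an \emph{amplitude term}, and $\qif{\alpha}{u_1}{u_2}$ an \emph{alternative term} with \emph{guard} $\alpha$. The formulae $\alpha$, $(t_1\leq t_2)$ and $[G]$ are the \emph{quantum atoms}. An expression is \emph{over} $F$ if all its qubit symbols, including those in the sets $G$, belong to $F$. Verum $\top$ counts as being over every set.

Let $\bfw$ be a weak structure and let $\rho$ assign values to the variables. The arithmetical operations have their usual meaning, with any fixed convention for $\arg$. Furthermore:
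\begin{itemize}
\item $\bfw\rho\sat\alpha$ iff every $v\in V$ satisfies $\alpha$;
\item $\bfw\rho\sat[G]$ iff $G\in\ucS$;
\item $\amp{GA}$ denotes $\nu_{GA}$;
\item $\prob\alpha$ denotes the sum of $|\psi_{[\qB]}(v)|^2$ over the $v\in2^\qB$ that satisfy $\alpha$ (by clause 4, this is the measurement probability used in \cite{ms});
\item $\qif{\alpha}{u_1}{u_2}$ has the value of $u_1$ if $\bfw\rho\sat\alpha$, and that of $u_2$ otherwise;
\item $\leq$ is the order of $\mathbb R$, and $\qneg$ and $\qimp$ follow the truth tables of negation and implication.
\end{itemize}

Classical conjunction $\wedge$, quantum conjunction $\qconj$, quantum equivalence $\qeqv$ and equality of real or complex terms are the usual abbreviations. We write $\mathbf t$ for $((0\leq0)\qimp(0\leq0))$, which also serves as the empty quantum conjunction. We need four more abbreviations:
\begin{itemize}
\item $(\wedge_FA)$ is the conjunction of literals over $F$ that describes $v^F_A$.
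\item $\varepsilon_A$ is $(\neg(\wedge_FA))$. It says that no admissible valuation extends $v^F_A$.
\item $\ket\alpha_{FA}$ is $\qif{((\wedge_FA)\limp\alpha)}{\amp{FA}}{0}$, for $\alpha$ over $F$.
\item $[G|H]$ is $\bigsqcap_{A\subseteq G}\bigsqcap_{B\subseteq H\setminus G}(\amp{H(A\cup B)}=\amp{GA}\,\amp{(H\setminus G)B})$, for $G\subseteq H$. It says that $\nu_H=\nu_G\otimes\nu_{H\setminus G}$.
\end{itemize}

\section{Axiomatization}

From now on $F\subset\qB$ is finite. We write $\ent_F\eta$ if $\eta$ holds in every $F$-factorizable quantum structure under every assignment, and $\ent^{\mathrm w}_F\eta$ if the same is true for weak structures.

A \emph{quantum tautology} is obtained from a classical tautology by writing $\qneg,\qimp$ for $\neg,\limp$ and substituting quantum atoms for the symbols. An \emph{arithmetical formula} is a quantum formula whose atoms are comparisons with no probability, amplitude or alternative terms. It is \emph{valid} if every assignment satisfies it.

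The calculus $\der_F$ of \cite{ms} has two rules, modus ponens for $\limp$ [CMP] and for $\qimp$ [QMP], and the following axioms:
\begin{itemize}
\item All classical tautologies [CTaut] and quantum tautologies [QTaut].
\item All results of substituting terms for variables in valid arithmetical formulae \;[Oracle].
\item $(\alpha_1\limp\alpha_2)\qimp(\alpha_1\qimp\alpha_2)$ \;[Lift$\limp$].
\item $(\alpha_1\qconj\alpha_2)\qimp(\alpha_1\wedge\alpha_2)$ \;[Ref$\qconj$].
\item $\alpha\qimp(\qif{\alpha}{u_1}{u_2}=u_1)$ \;[If$\top$].
\item $(\qneg\alpha)\qimp(\qif{\alpha}{u_1}{u_2}=u_2)$ \;[If$\bot$].
\item $\prob\alpha=\sum_{A\subseteq F}|\ket\alpha_{FA}|^2$ \;[Prob].
\item $[F]$ \;[NEtg$F$].
\item $[H]\qimp([G]\qeqv[G|H])$ for $G\subseteq H$ \;[NEtg$|$].
\item $[G]\qimp([H]\qimp[G\cup H])$ \;[NEtg$\cup$].
\item $[G]\qimp([H]\qimp[G\setminus H])$ \;[NEtg$\setminus$].
\item $\amp{\emptyset\emptyset}=1$ \;[Empty].
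\item $\varepsilon_A\qimp(\amp{FA}=0)$ \;[NAdm].
\item $[G]\qimp(\sum_{A\subseteq G}|\amp{GA}|^2=1)$ \;[Unit].
\end{itemize}
We call the last seven axioms \emph{structural}. They have finitely many instances over $F$. By QTaut and QMP, a tautological consequence of finitely many theorems is a theorem, and we use this without comment.

The calculus $\der^+_F$ has one more axiom, with an instance for each $G\subseteq F$:
\begin{itemize}
\item $\Big(\bigsqcap\,(\amp{F(A\cup B)}\amp{F(A'\cup B')}=\amp{F(A\cup B')}\amp{F(A'\cup B)})\Big)\qimp[G]$ \;[Split],
\end{itemize}
where the conjunction ranges over $A,A'\subseteq G$ and $B,B'\subseteq F\setminus G$. The antecedent says that the $2\times2$ minors of the matrix $(\nu_{F(A\cup B)})_{A,B}$ vanish. That is, the matrix has rank at most one, which means that $\nu_F$ splits along $G$.

Finally, call a formula over $F$ \emph{safe} if it has the form
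$$[G_1]\qimp(\dots\qimp([G_k]\qimp\gamma)\dots),\qquad k\geq0,$$
and every $G$ for which $[G]$ or some $\amp{GA}$ occurs in $\gamma$ belongs to the algebra of subsets of $F$ generated by $G_1,\dots,G_k$. If $|F|\leq1$, every formula over $F$ is safe.

\medskip\noindent
{\bf Main theorem}: \emph{For every finite $F\subset\qB$ and every formula $\eta$ over $F$:
\begin{itemize}
\item[(a)] $\ent_F\eta$ iff $\der^+_F\eta$.
\item[(b)] $\ent^{\mathrm w}_F\eta$ iff $\der_F\eta$.
\item[(c)] If $\eta$ is safe, then $\ent_F\eta$ iff $\der_F\eta$.
\end{itemize}}

The claim in \cite{ms} is (c) for all $\eta$. We end this section by showing that \emph{this claim is false whenever $|F|\geq2$}. Pick $\qb\in F$ and let $\eta_0$ be
$$(\amp{F\emptyset}=1)\qimp[\{\qb\}].$$
In an $F$-factorizable quantum structure, $\nu_F$ is a unit vector. If $\nu_{F\emptyset}=1$, it is therefore the basis vector $\ket{0\dots0}$, which splits along $\{\qb\}$. By the splitting lemma, $\ent_F\eta_0$.

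Now take $V=2^\qB$, $\cS=\{F,\qB\setminus F\}$, $\psi_{[F]}=\ket{0\dots0}$, $\psi_{[\qB\setminus F]}=g_{\qB\setminus F}$, and $\nu_G=0$ for all finite $G$ other than $\emptyset$ and $F$. Clause $3'$ holds, because the finite members of $\ucS$ are $\emptyset$ and $F$, and $\nu_G\otimes\nu_{F\setminus G}=0\neq\nu_F$ for every other $G\subseteq F$. So this is an $F$-factorizable weak structure, and it falsifies $\eta_0$. By soundness for weak structures, checked at the start of the next section, $\not\der_F\eta_0$.

The gap in \cite{ms} is in the final construction, where the states of the blocks are said to be non factorizable because the partition is maximally fine. Maximality only excludes the factorization named by the amplitude terms.

\section{Proof of bounded weak completeness}

We begin with soundness. Fix an $F$-factorizable weak structure and an assignment. Directly from the definitions, both rules preserve satisfaction, and CTaut, QTaut, Oracle, Lift$\limp$, Ref$\qconj$, If$\top$, If$\bot$, NEtg$F$, NEtg$\cup$, NEtg$\setminus$, Empty and Unit hold. The two directions of NEtg$|$ follow from clauses 1--2 and clause $3'$.

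For NAdm and Prob, recall that $\psi_{[\qB]}=\nu_F\otimes\psi_{[\qB\setminus F]}$, where the second factor is a unit vector. If $\varepsilon_A$ holds, then $\psi_{[\qB]}$ vanishes on all extensions of $v^F_A$ by clause 4, so $\nu_{FA}=0$. This is NAdm. Next, $\prob\alpha$ denotes the sum of $|\nu_{FA}|^2$ over the $A$ such that $v^F_A$ satisfies $\alpha$. For these $A$, the guard of $\ket\alpha_{FA}$ is a tautology, so this term denotes $\nu_{FA}$. For the other $A$, the guard is equivalent to $\varepsilon_A$, so by NAdm the term denotes $0$ whether or not the guard holds. This gives Prob.

Lastly, Split holds in $F$-factorizable quantum structures by the splitting lemma. Since quantum structures are weak structures, we have the right to left implications in (a), (b) and (c).

\medskip
We turn to adequacy. Call variables, probability terms, amplitude terms and alternative terms \emph{opaque}. A \emph{free interpretation} $I$ gives:
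\begin{itemize}
\item an arbitrary truth value to each classical formula and each atom $[G]$;
\item an arbitrary number, real or complex according to its sort, to each opaque term.
\end{itemize}
All other terms and formulae are then evaluated by arithmetic and truth tables. No link is assumed between the values of $\alpha$ and $(\neg\alpha)$, or between an alternative term and its parts. Every pair $\bfw\rho$ is in particular a free interpretation. We shall prove two lemmas.

\medskip\noindent
{\bf Oracle lemma}: \emph{If every free interpretation satisfies $\gamma$, then $\der_F\gamma$.}

\medskip\noindent
{\bf Model existence lemma}: \emph{For each $\eta$ over $F$ there is a finite set $\Delta$ of theorems of $\der_F$ with the following property. If a free interpretation $I$ satisfies $\Delta$, then there are an $F$-factorizable weak structure $\bfw$ and an assignment $\rho$ that give $\eta$ the same truth value as $I$. If $I$ also satisfies Split, then $\bfw$ is a quantum structure.}

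\medskip
Given these, (b) follows in three steps:
\begin{enumerate}
\item Let $\ent^{\mathrm w}_F\eta$. By the model existence lemma, every free interpretation that satisfies $\Delta$ satisfies $\eta$.
\item Hence $\der_F((\bigsqcap\Delta)\qimp\eta)$, by the oracle lemma.
\item The members of $\Delta$ are theorems, so $\der_F\eta$.
\end{enumerate}
For (a), start from $\ent_F\eta$, add the instances of Split to $\Delta$, and conclude $\der^+_F\eta$ by the same steps.

\medskip\noindent
\emph{Proof of the oracle lemma.} Let $\delta_1,\dots,\delta_n$ be the quantum atoms of $\gamma$ that are not comparisons. For $b\in\{\mathbf t,\qneg\mathbf t\}^n$, let $\gamma_b$ be the result of replacing each atom $\delta_j$ by $b_j$, leaving the comparisons untouched. In $\gamma_b$, replace the outermost opaque terms by fresh variables of the same sort, one variable for each term. The result is an arithmetical formula. It is valid, because an assignment falsifying it would, together with $b$, give a free interpretation falsifying $\gamma$. So each $\gamma_b$ is an instance of Oracle. Since $((\bigsqcap_b\gamma_b)\qimp\gamma)$ is a quantum tautology, $\der_F\gamma$. \QED

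\medskip\noindent
\emph{Proof of the model existence lemma.} Choose a finite list of terms over $F$ that includes those of $\eta$, in which each term comes after its proper subterms and each $\prob\alpha$ comes after the terms $\ket\alpha_{FA}$, $A\subseteq F$. This is possible because the latter contain no probability terms. Let $\Delta$ consist of:
\begin{itemize}
\item[(i)] the instances over $F$ of the structural axioms;
\item[(ii)] the instances of If$\top$, If$\bot$ and Prob for the alternative and probability terms in the list;
\item[(iii)] for each classical $\alpha$ that is a quantum atom of $\eta$ or the guard of a listed term, the formula
$$\alpha\;\qeqv\;\bigsqcap\{\varepsilon_A: A\subseteq F\text{ and }v^F_A\text{ falsifies }\alpha\}.$$
\end{itemize}
The formulae (iii) are theorems. If there is no such $A$, then $\alpha$ is an instance of CTaut. Otherwise $\alpha$ is classically equivalent to the classical conjunction of these $\varepsilon_A$. So CTaut and Lift$\limp$ give $(\alpha\qimp\varepsilon_A)$ for each of them, as well as $((\bigwedge\varepsilon_A)\qimp\alpha)$, and repeated use of Ref$\qconj$ gives $((\bigsqcap\varepsilon_A)\qimp(\bigwedge\varepsilon_A))$.

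Let $I$ satisfy $\Delta$, and put $\cU=\{G\subseteq F: I\text{ satisfies }[G]\}$. By NEtg$F$, NEtg$\cup$ and NEtg$\setminus$, $\cU$ is an algebra of subsets of $F$. Hence its minimal nonempty members partition $F$, and their unions are the members of $\cU$. With $E=\qB\setminus F$, we read $\bfw$ and $\rho$ off $I$:
\begin{itemize}
\item $\rho$ and $\nu$ are the values that $I$ gives to variables and amplitude terms.
\item $V$ consists of all extensions to $\qB$ of the $v^F_A$ such that $I$ falsifies $\varepsilon_A$.
\item $\cS$ consists of $E$ and the minimal nonempty members of $\cU$. Thus the finite members of $\ucS$ are those of $\cU$, and $F$ is among them.
\item $\psi_{[G]}=\nu_G$ and $\psi_{[G\cup E]}=\nu_G\otimes g_E$, for $G\in\cU$.
\end{itemize}
This is a weak structure. The vectors have norm one by Unit, and clause 1 is Empty. For $G\subseteq H\in\cU$, axiom NEtg$|$ says that
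$$G\in\cU\quad\text{iff}\quad\nu_H=\nu_G\otimes\nu_{H\setminus G}.$$
From left to right this yields clause 2, by removing one block at a time. From right to left it yields clause $3'$, since $g_E$ is non factorizable. Clause 4 follows from NAdm, and it implies $V\neq\emptyset$ because $\psi_{[\qB]}\neq0$.

Suppose that $I$ also satisfies Split. If $S\subseteq F$ is a block and $\nu_S$ splits along $G\subseteq S$, then $\nu_F=\nu_S\otimes\nu_{F\setminus S}$ also splits along $G$. So $G\in\cU$, and $G$ is $\emptyset$ or $S$ by the minimality of $S$. Hence clause 3 holds and $\bfw$ is a quantum structure.

It remains to compare $I$ with $\bfw\rho$. By construction they agree on variables, on amplitude terms, on the atoms $[G]$ with $G\subseteq F$, and on the $\varepsilon_A$. Moreover, \emph{both satisfy $\Delta$}, the first by hypothesis and the second by soundness. So by (iii) they agree on the classical atoms of $\eta$ and on the guards of the listed terms. They then agree on all listed terms, by induction along the list, because (ii) determines the value of each alternative or probability term from guards and earlier terms. Hence they agree on every quantum atom of $\eta$, and so on $\eta$. \QED

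\medskip
This proves (a) and (b). For (c), let $\eta$ be safe with $\not\der_F\eta$. By (b), $\eta$ is false in some $F$-factorizable weak structure under some assignment. There $G_1,\dots,G_k\in\ucS$, so $G\in\ucS$ whenever $[G]$ or some $\amp{GA}$ occurs in $\eta$. As long as the state of a finite block splits non trivially, replace that block by the two parts, with unit factors as their states. This process terminates. Define $\psi$ on the new unions of blocks by clause 2, and reset $\nu$ on the finite ones accordingly. We obtain a quantum structure with the same $V$, in which every old member of $\ucS$ remains a member and keeps its state. So $\eta$ is still false, and $\not\ent_F\eta$. \QED

\section{Concluding remarks}

The work of the normal forms and Henkin completions of \cite{ms} is done here by the single case distinction in the oracle lemma. A free interpretation already decides every guard, every admissible valuation and every non entanglement atom, so nothing has to be completed. Nor do probability and alternative terms have to be eliminated inside the calculus, since soundness shows that they receive the right values.

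The proof also measures what the original calculus lacks. Let $\sigma_F$ be the conjunction of the instances of Split. Step 2 of the argument for (a), together with soundness, shows that
$$\ent_F\eta\quad\text{iff}\quad\der_F(\sigma_F\qimp\eta)$$
for all $\eta$ over $F$. Thus, with the semantics and the calculus of \cite{ms} both unchanged, every valid formula follows from one valid formula that depends only on $F$. By (c) and the counterexample, $\sigma_F$ is itself derivable exactly when $|F|\leq1$.

\end{document}
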